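\documentclass[11pt]{amsart}

\usepackage{amsthm,amssymb,amsmath,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Carnevale--Voll Conjectures Via Cones and Congruences}
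\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Euler--Mahonian polynomial of a multiset records the descent number and the major index of its rearrangements.
Carnevale and Voll made two conjectures about these polynomials.
One lists their unitary factors; the other asserts that $\sum_j (-1)^j\binom aj\binom bj$ is nonzero whenever $a\neq b$.
We prove both.
The first follows from MacMahon's identity and a Newton polygon argument.
For the second we combine congruences of Lucas type with estimates of Chebyshev type.
As a consequence, a theorem of Carnevale and Voll on natural boundaries of orbit Dirichlet series becomes unconditional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_\ell)$ be a partition of $N$.
We write $S_\lambda$ for the set of words $w=w_1\cdots w_N$ in which the letter $i$ occurs $\lambda_i$ times, and we set $[N]:=\{1,\ldots,N\}$.

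\begin{definition}
The \emph{descent set} of $w\in S_\lambda$ is $\Des(w):=\{j\in[N-1]: w_j>w_{j+1}\}$.
Its cardinality is $\des(w)$, and the sum of its elements is $\maj(w)$.
The \emph{Euler--Mahonian polynomial} of $\lambda$ is
\[
C_\lambda(t,q):=\sum_{w\in S_\lambda}t^{\des(w)}q^{\maj(w)} \, .
\]
\end{definition}

This polynomial is the numerator in a classical identity for Gaussian binomial coefficients \cite{macmahon}, whose case $\lambda=(1,\ldots,1)$ is the Carlitz identity.

\begin{theorem}[MacMahon]\label{macmahonthm}
\[
\sum_{k\ge0}\,\prod_{i=1}^\ell\qbinom{\lambda_i+k}{k}\,t^k=\frac{C_\lambda(t,q)}{\prod_{j=0}^N(1-tq^j)} \, .
\]
\end{theorem}

Carnevale and Voll \cite{cv} met $C_\lambda$ while counting closed orbits of a Cartesian product of $\ell$ maps, the $i$th of which has as many orbits of each length as $\Z^{\lambda_i}$ has subgroups of that index.
The Dirichlet series counting these orbits is
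\begin{equation}\label{eulerproduct}
\prod_{p\text{ prime}}\frac{C_\lambda(p^{-1-s},p)}{\prod_{j=1}^N(1-p^{\,j-1-s})} \, ,
\end{equation}
and the study of its meromorphic continuation calls for a description of the following factors of $C_\lambda$.

\begin{definition}
A nonconstant polynomial in $\Z[t,q]$ is \emph{unitary} if it has the form $\Phi(t^\alpha q^\beta)$, where $\alpha,\beta\in\Z_{\ge0}$ and $\Phi$ is an integer polynomial with all of its roots on the unit circle.
\end{definition}

Our first result was stated as \cite[Conjecture B]{cv}.
It appears again, in terms of Denert's statistic, as \cite[Conjecture A]{ct}.

\begin{theorem}\label{unitarythm}
The polynomial $C_\lambda(t,q)$ has a unitary factor if and only if $\ell$ is even and $\lambda_1=\cdots=\lambda_\ell$ is odd.
In that case it is the product of $1+tq^{N/2}$ and a polynomial with no unitary factor.
\end{theorem}

Setting $q=1$ might create new unitary factors.
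Since $C_\lambda(t,1)$ has only real roots \cite{simion}, the question is whether it vanishes at $t=-1$.
A word in two letters is determined by the copies of each letter that take part in descents, so
\[
\kappa(a,b):=C_{(a,b)}(-1,1)=\sum_{j\ge0}(-1)^j\binom aj\binom bj \, .
\]
Our second result was stated as \cite[Conjecture A]{cv}, and it is the harder of the two.

\begin{theorem}\label{sumthm}
If $a>b\ge1$, then $\kappa(a,b)\neq0$.
\end{theorem}

To our knowledge, the following was known about these two statements.
\begin{itemize}
\item Carnevale and Voll \cite{cv} established Theorem~\ref{unitarythm} for $\lambda=(1,\ldots,1)$. They also observed that a unitary factor of $C_\lambda(t,q)$ forces $C_\lambda(-1,1)=0$.
\item Habsieger \cite{habsieger} verified Theorem~\ref{sumthm} when $b$ or $a-b$ is small. Using explicit asymptotics, he proved it for $a/b\ge5.8362$, on several intervals with $a/b$ close to $1$, and for almost all $b$ when $a/b$ is fixed.
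\end{itemize}
For $1<a/b<3+2\sqrt2$ the sum $\kappa(a,b)$ oscillates, which is why asymptotics leave room for zeros.
Theorem~\ref{sumthm} is also an instance of the problem of finding the integer zeros of the binary Krawtchouk polynomials $K^N_k(x)=\sum_j(-1)^j\binom xj\binom{N-x}{k-j}$, for which see \cite{chiharastanton,krasikovlitsyn}.
Together with the easy case $a=b$, it says that for $0\le k\le N$ we have $K_k^N(k)=0$ only when $k$ is odd and $N=2k$.

Carnevale and Voll proved that \eqref{eulerproduct} has a natural boundary when $\ell>2$, and they obtained the same conclusion for $\ell=2$ subject to their conjecture.
Their result now holds unconditionally.

\begin{corollary}
If $\lambda$ has two parts and $\lambda\neq(1,1)$, then the line $\mathrm{Re}\,s=N-2$ is a natural boundary for \eqref{eulerproduct}.
\end{corollary}

We rederive Theorem~\ref{macmahonthm} following the approach of Beck and Braun \cite{beckbraun} to Euler--Mahonian identities.
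They cut a cube into half-open simplices along the braid arrangement, and then they rewrite the generating functions of the resulting cones using scaled ray generators.
The first step yields MacMahon's identity, which gives us a way to test each edge of the Newton polygon of $C_\lambda$ for a factor; this proves Theorem~\ref{unitarythm}.
For Theorem~\ref{sumthm} we use the Frobenius congruence modulo a prime $p$, which resembles the second step with $p^k$ as the scaling factor.
A zero of $\kappa$ produces an exponentially large integer $M$, and this congruence restricts the prime powers that can divide $M$.
Arithmetic estimates then show that too few of them are available.
The proof requires no machine computation.

We proceed as follows.
Section~\ref{geometry} sets up the cones and their generating functions.
Section~\ref{unitarysection} contains the proof of Theorem~\ref{unitarythm}, and Section~\ref{twosection} contains the proof of Theorem~\ref{sumthm}.

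\section{Cones and their generating functions}\label{geometry}

\subsection{Half-open simplices}

Cut $[N]$ into consecutive blocks of sizes $\lambda_1,\ldots,\lambda_\ell$, and let
\[
P_\lambda:=\left\{\bx\in[0,1]^N: x_i\ge x_{i+1}\text{ if $i$ and $i+1$ lie in the same block}\right\} .
\]
This is a product of simplices of dimensions $\lambda_1,\ldots,\lambda_\ell$.
For $w\in S_\lambda$, let $\hat w$ be the permutation obtained by replacing the copies of $i$, from left to right, by the elements of the $i$th block in increasing order.
Then $\hat w$ has the same descent set as $w$.
Put
\[
\Delta_w:=\left\{\bx\in\R^N:
\begin{array}{l}
1\ge x_{\hat w(1)}\ge\cdots\ge x_{\hat w(N)}\ge0,\\
x_{\hat w(j)}>x_{\hat w(j+1)}\text{ for }j\in\Des(w)
\end{array}\right\} .
\]
Sort the coordinates of a point of $[0,1]^N$ in decreasing order, listing equal coordinates by increasing index.
The point lies in $P_\lambda$ exactly when the resulting list of indices is $\hat w$ for some $w\in S_\lambda$.
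Hence $P_\lambda$ is the disjoint union of the $\Delta_w$.

The cone over $\{1\}\times\Delta_w\subset\R^{N+1}$ has the ray generators
\[
\bv_j(w):=\be_0+\be_{\hat w(1)}+\cdots+\be_{\hat w(j)} \qquad (0\le j\le N),
\]
which form a basis of $\Z^{N+1}$.
Its lattice points are the nonnegative integer combinations of these vectors in which $\bv_j(w)$ has a positive coefficient for each $j\in\Des(w)$.
Summing geometric series gives
\begin{equation}\label{multivariate}
\sum_{k\ge0}\ \sum_{\bx\in kP_\lambda\cap\Z^N}z_0^kz_1^{x_1}\cdots z_N^{x_N}
=\sum_{w\in S_\lambda}\frac{\prod_{j\in\Des(w)}\bz^{\bv_j(w)}}{\prod_{j=0}^N\left(1-\bz^{\bv_j(w)}\right)} \, .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{macmahonthm}]
Put $z_0=t$ and $z_1=\cdots=z_N=q$ in \eqref{multivariate}.
The $i$th block of coordinates runs over the partitions that fit in a $\lambda_i\times k$ box, and $\bz^{\bv_j(w)}$ becomes $tq^j$.
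\end{proof}

\begin{remark}
Identity \eqref{multivariate} is not new.
It belongs to Stanley's theory of $P$-partitions \cite{stanley}, and the argument above is the one given for the cube in \cite[Section~4]{beckbraun}.
\end{remark}

\subsection{Scaling ray generators by prime powers}

Let
\[
F_{a,b}(z):=(1+z)^a(1-z)^b .
\]
The coefficient of $z^b$ in $F_{a,b}$ is $(-1)^b\kappa(a,b)$, where we define $\kappa$ by the same sum for all $a,b\ge0$.
The series $1/F_{a,b}$ is the generating function of the orthant $\R_{\ge0}^{a+b}$, with $a$ variables set to $-z$ and $b$ variables set to $z$.

Replacing a ray generator $\bv$ by $r\bv$ amounts to writing
\[
\frac1{1-\bz^{\bv}}=\frac{1+\bz^{\bv}+\cdots+\bz^{(r-1)\bv}}{1-\bz^{r\bv}} \, .
\]
If $r$ is a power of a prime $p$, then the new numerator is congruent to $(1-\bz^{\bv})^{r-1}$ modulo $p$.
Thus, modulo $p$, we may trade $r$ generators with the same specialization for a single scaled generator.
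We use this in the following form.

\begin{lemma}\label{scalelemma}
Let $r>1$ be a power of a prime $p$, and write $a=ra'+a_0$ and $b=rb'+b_0$ with $0\le a_0,b_0<r$.
Let $A\in\F_p[z]$ satisfy $A(0)=1$ and $\deg A<a+b$, and suppose that $A/F_{a,b}\in\F_p[[z^r]]$.
\begin{enumerate}[{\rm (i)}]
\item If $p=2$, then $r\le a+b$.
\item If $p$ is odd, then there is a polynomial $G\in\F_p[z]$ with
\[
\frac{A(z)}{F_{a,b}(z)}=\frac{G(z^r)}{F_{a',b'}(z^r)}
\qquad\text{and}\qquad r\deg G=\deg A-a_0-b_0 \, .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $r>a+b$.
Then $(1+z^r)A/F_{a,b}=(1+z)^{r-a-b}A$ is a nonconstant polynomial of degree less than $r$, so it does not lie in $\F_2[[z^r]]$.

(ii) Over $\F_p$ we have $F_{a,b}(z)=F_{a_0,b_0}(z)\,F_{a',b'}(z^r)$.
Hence $A(z)=F_{a_0,b_0}(z)\,G(z^r)$ for some power series $G$.
Multiplying by $F_{r-a_0,\,r-b_0}$ gives
\[
A(z)\,F_{r-a_0,\,r-b_0}(z)=(1-z^{2r})\,G(z^r) \, .
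\]
The left-hand side is a polynomial that vanishes at $1$ and at $-1$.
Since $r$ is odd, the same is true of $(1-z^2)\,G(z)$, and so $G$ is a polynomial.
Comparing degrees finishes the proof.
\end{proof}

\section{Unitary factors}\label{unitarysection}

Let $\mu_c:=\#\{i:\lambda_i\ge c\}$ for $c\ge1$, and let $\mu_c:=0$ for $c\le0$.
We write $N_c:=\mu_1+\cdots+\mu_c$.

\subsection{The Newton polygon}

\begin{definition}
The \emph{slopes} of $\lambda$ are the elements $e_1<\cdots<e_{N-\lambda_1}$ of $[N]\setminus\{N_1,\ldots,N_{\lambda_1}\}$.
\end{definition}

\begin{lemma}\label{newtonlemma}
The polynomial $C_\lambda$ has degree $N-\lambda_1$ in $t$.
For $0\le k\le N-\lambda_1$, the smallest exponent of $q$ in the coefficient of $t^k$ is $e_1+\cdots+e_k$.
\end{lemma}

\begin{proof}
Cut $w\in S_\lambda$ into maximal strictly decreasing runs.
A run contains each letter at most once.
So there are at least $\lambda_1$ runs, and the $c$th run ends no later than position $\sum_i\min(\lambda_i,c)=N_c$.
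The descents of $w$ are the positions that do not end a run.
Therefore $w$ has at most $N-\lambda_1$ descents, and its $i$th descent is at least $e_i$.

Now concatenate the words $\mu_c\cdots2\,1$ for $c=1,\ldots,\lambda_1$.
The descents of the resulting word are exactly the slopes.
For $k\ge1$, keep its first $e_k$ letters and sort the others in increasing order.
This gives a word with descent set $\{e_1,\ldots,e_k\}$.
\end{proof}

\begin{proposition}\label{edgeprop}
Up to sign, every unitary factor of $C_\lambda$ equals $1+tq^e$ for a slope $e$.
\end{proposition}

\begin{proof}
Let $f=\Phi(t^\alpha q^\beta)$ be a unitary factor.
Since $C_\lambda(0,q)=1$, we have $\alpha\ge1$ and $\Phi(0)=\pm1$.
Give $t$ the weight $-\beta$ and $q$ the weight $\alpha$.
Then $f$ is homogeneous, so it divides the part of $C_\lambda$ of lowest weight.
The slopes are distinct, so by Lemma~\ref{newtonlemma} this part is either a monomial, or a monomial times $u+u'tq^e$ with $u,u'>0$ and $e$ a slope.
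As $f$ is nonconstant and coprime to $t$ and $q$, the second case holds and $f$ is proportional to $u+u'tq^e$.
Thus $\Phi$ is linear with root $-u/u'$, and this root must be $-1$.
\end{proof}

\subsection{Testing an edge}

\begin{theorem}\label{edgethm}
Let $e=N_{c-1}+\rho$ be a slope, where $0<\rho<\mu_c$.
Then $1+tq^e$ divides $C_\lambda(t,q)$ if and only if $\mu_c=2\rho$ and $\mu_{c-i}=\mu_{c+i}$ for all $i\ge1$.
\end{theorem}

\begin{proof}
Let $Q(z):=\prod_{j\ge1}(1-q^jz)^{\mu_j}$.
The coefficient of $t^k$ in Theorem~\ref{macmahonthm} is $Q(q^k)/Q(1)$.
Since $Q$ vanishes at $q^{-1},\ldots,q^{-c}$, we have
\begin{equation}\label{shifted}
\frac{Q(1)\,t^c\,C_\lambda(t,q)}{\prod_{j=0}^N(1-tq^j)}=\sum_{k\ge0}Q(q^{k-c})\,t^k .
\end{equation}
Up to a sign and a power of $q$, the polynomial $Q(q^{-c}z)$ equals $z^eH(z)$, where
\[
H(z):=z^{-\rho}(1-z)^{\mu_c}\prod_{i\ge1}(1-q^iz)^{\mu_{c+i}}(1-q^iz^{-1})^{\mu_{c-i}} .
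\]
Write $H=\sum_jH_jz^j$ with $H_j\in\Z[q]$.
Up to the same factor, the right-hand side of \eqref{shifted} is $\sum_jH_j/(1-tq^{e+j})$.
Setting $t=-q^{-e}$ shows that $1+tq^e$ divides $C_\lambda$ if and only if $\sum_jH_j/(1+q^j)=0$.

Let $\Omega:\Z[q][z,z^{-1}]\to\Z[[q]]$ be the $\Z[q]$-linear map given by
\[
\Omega(z^j):=\frac{2}{1+q^j}-1=\frac{1-q^j}{1+q^j} \, .
\]
Since $H(1)=0$, our condition reads $\Omega(H)=0$.
The map $\Omega$ kills every Laurent polynomial that is \emph{symmetric}, that is, invariant under $z\mapsto z^{-1}$.
Moreover, the constant term of $\Omega(z^j)$ is the sign of $j$.
Hence, for $0\le k\le\mu_c$, the constant term of $\Omega\bigl(z^{-k}(1-z)^{\mu_c}\bigr)$ is
\[
\omega_k:=\sum_{i>k}(-1)^i\binom{\mu_c}{i}-\sum_{i<k}(-1)^i\binom{\mu_c}{i}
=(-1)^k\binom{\mu_c}{k}\frac{2k-\mu_c}{\mu_c} \, .
\]
If $\mu_c\neq2\rho$, then $\Omega(H)$ has the nonzero constant term $\omega_\rho$.

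Suppose that $\mu_c=2\rho$, so that $z^{-\rho}(1-z)^{2\rho}$ is symmetric.
If $\mu_{c-i}=\mu_{c+i}$ for all $i$, then $H$ is symmetric and $\Omega(H)=0$.
Otherwise let $\nu\ge1$ be minimal with $\mu_{c-\nu}\neq\mu_{c+\nu}$.
Modulo $q^{\nu+1}$ and symmetric Laurent polynomials,
\[
H\equiv-q^\nu z^{-\rho}(1-z)^{2\rho}\left(\mu_{c+\nu}\,z+\mu_{c-\nu}\,z^{-1}\right) .
\]
Since $\omega_{\rho-1}=-\omega_{\rho+1}$, the coefficient of $q^\nu$ in $\Omega(H)$ is $(\mu_{c+\nu}-\mu_{c-\nu})\,\omega_{\rho+1}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unitarythm}]
The sequence $\mu$ is positive and weakly decreasing on $[\lambda_1]$, and it vanishes elsewhere.
It is therefore symmetric about $c$ exactly when $\lambda_1=2c-1$ and $\mu_1=\cdots=\mu_{\lambda_1}=\ell$.
In that case the condition $\mu_c=2\rho$ says that $\ell$ is even and $e=N/2$.
The first claim now follows from Proposition~\ref{edgeprop} and Theorem~\ref{edgethm}.

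If $C_\lambda/(1+tq^{N/2})$ had a unitary factor, that factor would again be $\pm(1+tq^{N/2})$.
Then $(1+tq^{N/2})^2$ would be a unitary factor of $C_\lambda$, contrary to Proposition~\ref{edgeprop}.
\end{proof}

\begin{example}
For $\lambda=(4,3,1)$ we have $\mu=(3,2,2,1)$, and the slopes are $1,2,4,6$.
The slope $4=N/2$ has $c=2$ and $\rho=1$, so it passes the test $\mu_c=2\rho$.
It fails the second test because $\mu_1\neq\mu_3$.
\end{example}

\section{Words in two letters}\label{twosection}

Throughout this section we write $N:=a+b$ and $d:=a-b$.
The polynomial $F=F_{a,b}$ satisfies
\begin{equation}\label{ode}
(1-z^2)\,F'=(d-Nz)\,F .
\end{equation}
We need one result from the literature.
It concerns the Chebyshev functions $\psi(x):=\log\lcm(1,\ldots,\fl x)$ and $\vartheta(x):=\sum_{p\le x}\log p$; see \cite[Theorems 12 and 13]{rs}.

\begin{theorem}[Rosser--Schoenfeld]\label{rsthm}
For all $x>0$,
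\[
\psi(x)<1.03883\,x \qquad\text{and}\qquad \psi(x)-\vartheta(x)<1.42620\sqrt x \, .
\]
\end{theorem}

In particular,
\begin{equation}\label{lcmbound}
\lcm(1,\ldots,\fl x)<2^{3x/2} .
\end{equation}

\subsection{Pairs near the diagonal}

\begin{lemma}\label{smalldlemma}
Let $b\ge0$ and $0\le d\le3$, and exclude the case in which $a=b$ is odd.
Then $\kappa(a,b)\neq0$.
Moreover, every odd prime dividing $\kappa(a,b)$ is at most $b$, with the single exception $\kappa(4,1)=-3$.
\end{lemma}

\begin{proof}
We extract the coefficient of $z^b$ from $F_{a,b}=(1-z^2)^b(1+z)^d$.
The quotient $|\kappa(a,b)|\big/\binom{b}{\fl{b/2}}$ takes the following values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & d=0 & d=1 & d=2 & d=3\\ \hline
b=2j & 1 & 1 & 1/(j+1) & |2j-1|/(j+1)\\
b=2j+1 & 0 & 1 & 2 & 2(j+3)/(j+2)
\end{array}
\]
The prime factors of $\binom{b}{\fl{b/2}}$ and of $2j-1$ are at most $b$.
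For odd $b\ge5$ we have $j+3\le b$, and for $b=3$ we have $j+3=4$.
\end{proof}

\begin{lemma}\label{rotationlemma}
If $a>b\ge1$ and $\kappa(a,b)=0$, then
\[
d(d-1)\ge\frac\pi4\,(2b+d+2) \, .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{smalldlemma} we have $d\ge4$.
Let $u_j$ and $v_j$ be the coefficients of $z^b$ and $z^{b+1}$ in $F_{b+j,b}$, and put $\tau_j:=j/(b+j+1)$.
Comparing coefficients of $z^b$ in \eqref{ode} for $F_{b+j,b}$ shows that its coefficient of $z^{b-1}$ is $-v_j+\tau_j(u_j+v_j)$.
Hence
\[
u_{j+1}=u_j-v_j+\tau_j(u_j+v_j) \qquad\text{and}\qquad v_{j+1}=u_j+v_j \, .
\]
In other words, to pass from $(u_j,v_j)$ to $(u_{j+1},v_{j+1})$ we rotate by $\pi/4$, dilate by $\sqrt2$, and apply the shear $(u,v)\mapsto(u+\tau_jv,v)$.

The argument of $(u+\tau v,v)$ has derivative $-v^2/((u+\tau v)^2+v^2)$ with respect to $\tau$.
So the shear lowers the argument by some $\epsilon_j\in[0,\tau_j]$, and $\epsilon_j>0$ if $j\ge1$ and $v_{j+1}\neq0$.

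Since $F_{b,b}=(1-z^2)^b$, the vector $(u_0,v_0)$ is nonzero and lies on a coordinate axis.
Since $u_d=0$, so does $(u_d,v_d)$.
Thus $\epsilon_1+\cdots+\epsilon_{d-1}$ is a multiple of $\pi/4$.
It is positive, because $v_2$ and $v_3=u_2+v_2$ cannot both vanish.
As $\tau_j$ is concave in $j$, we obtain
\[
\frac\pi4\le\sum_{j=1}^{d-1}\tau_j\le(d-1)\,\frac{d/2}{b+d/2+1} \, . \qedhere
\]
\end{proof}

\subsection{An integer attached to a zero}

\begin{proposition}\label{Mprop}
Suppose that $a\ge b\ge1$ and $\kappa(a,b)=0$.
Then there is a positive integer $M$ with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Both $a$ and $a+1$ divide $M$.
\item $M\int_0^{\pi/2}\sin^b\theta\,\cos^a\theta\,d\theta\ge1$.
\item Every power of $2$ dividing $M$ is at most $N$.
\item If a power $r>1$ of an odd prime $p$ divides $M$, then $p$ divides $\kappa(\fl{a/r},\fl{b/r})$.
\end{enumerate}
\end{proposition}

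\begin{proof}
Let $A$ be the sum of the terms of $F=F_{a,b}$ of degree less than $b$.
By hypothesis, $A\equiv F \bmod z^{b+1}$.
The polynomial $(1-z^2)A'-(d-Nz)A$ has degree at most $b$, and by \eqref{ode} it is divisible by $z^b$.
So there is an integer $M\ge0$ with
\begin{equation}\label{Mdef}
(1-z^2)A'-(d-Nz)A=\pm Mz^b .
\end{equation}
The coefficient of $z^b$ on the left is $a+1$ times the coefficient of $z^{b-1}$ in $A$.
The value of the left-hand side at $z=-1$ is $-2aA(-1)$.
This proves (i).

By \eqref{ode} and \eqref{Mdef}, the rational function $\varphi:=A/F$ satisfies
\begin{equation}\label{phiprime}
\varphi'(z)=\frac{\pm Mz^b}{(1+z)^{a+1}(1-z)^{b+1}} \, .
\end{equation}
We have $\varphi(0)=1$ and $\varphi(\infty)=0$.
Integrating \eqref{phiprime} along the path $z=i\tan\theta$, on which $|1\pm z|=1/\cos\theta$, gives (ii).
In particular, $M\neq0$.

Now let $r>1$ be a power of a prime $p$ such that $r$ divides $M$.
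Write $\varphi=\sum_j\varphi_jz^j\in\Z[[z]]$.
By \eqref{phiprime}, $r$ divides every $j\varphi_j$, so $p$ divides $\varphi_j$ unless $r$ divides $j$.
Thus Lemma~\ref{scalelemma} applies to the reduction of $A$ modulo $p$, and (iii) follows.

If $p$ is odd, then in the notation of that lemma $r\deg G\le b-1-b_0<rb'$, so that $\deg G<b'$.
On the other hand, $\varphi\equiv1\bmod z^{b+1}$ and $rb'\le b$, so that $G\equiv F_{a',b'}\bmod z^{b'+1}$.
Hence the coefficient of $z^{b'}$ in $F_{a',b'}$ vanishes modulo $p$, which is (iv).
\end{proof}

\begin{example}
For the zero $\kappa(9,9)=0$ we have $A=1-9z^2+36z^4-84z^6+126z^8$ and $M=1260=4\cdot9\cdot5\cdot7$.
Equality holds in (ii).
The divisors $5$, $7$, and $9$ of $M$ correspond to $\kappa(1,1)=0$, and the divisor $3$ corresponds to $\kappa(3,3)=0$.
\end{example}

\begin{remark}
Part (iv) is a congruence in the spirit of Lucas's theorem.
Playing a small beta integral against a least common multiple is a familiar device in elementary prime number theory; see, e.g., \cite{nair}.
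\end{remark}

For the rest of the paper we assume that $a>b\ge1$ and $\kappa(a,b)=0$, and we look for a contradiction.
Set
\[
m:=\lceil b/2\rceil, \qquad h:=\fl{a/2}, \qquad n:=h-m .
\]
Then $n\ge0$ and $d\le2n+2$.
Since $b\ge2m-1$ and $a\ge2h-1$, the integral in Proposition~\ref{Mprop}(ii) is at most $\frac{(m-1)!\,(h-1)!}{2\,(h+m-1)!}$.
Therefore
\begin{equation}\label{Mlower}
M\ \ge\ 2h\binom{h+m-1}{m-1}\ \ge\ m\binom{2m+n}{m} .
\end{equation}

\begin{corollary}\label{typescor}
Let $r>1$ be a power of an odd prime $p$, and suppose that $r$ divides $M$.
Then $r\le b$, and at least one of the following holds:
\begin{enumerate}[{\rm (A)}]
\item $\fl{a/r}=\fl{b/r}$, and this number is odd;
\item $r<d/3$;
\item $pr\le b$;
\item $p=3$, $\fl{a/r}=4$, and $\fl{b/r}=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\kappa(a',0)=1$ for all $a'$, Proposition~\ref{Mprop}(iv) gives $r\le b$.
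If (B) fails, then $\fl{a/r}-\fl{b/r}\le3$, and Lemma~\ref{smalldlemma} yields (A), (C), or (D).
\end{proof}

\subsection{The range $a\ge2b$}

\begin{proposition}\label{farprop}
We have $a<2b$.
\end{proposition}

\begin{proof}
Suppose that $a\ge2b$, and let $y:=\fl{\min(d/3,\,b)}$, so that $a\ge4y$.
Write $\Lambda(y)$ for the odd part of $\lcm(1,\ldots,y)$, with $\Lambda(0):=1$.
In Corollary~\ref{typescor}, case (A) cannot occur, cases (B) and (C) force $r\le y$, and case (D) occurs for at most one $r$.
So the odd part of $M$ divides $3\Lambda(y)$.

First let $y\le6$, so that $3\Lambda(y)$ divides $45$.
The odd member of $\{a,a+1\}$ divides $M$ and exceeds $b$, so it is not a prime power.
This forces $y\ge5$.
Then $a\ge20$, and the odd member is $45$.
But neither $44$ nor $46$ can divide $M$.

Now let $y\ge7$ and $k:=\lceil y/2\rceil\ge4$.
Then $m\ge k$ and $h\ge2y\ge4k-2$.
Also $2h\ge a-1\ge\frac35N$, because $a\ge28$ and $N\le\frac32a$.
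By \eqref{Mlower} and Proposition~\ref{Mprop}(iii),
\[
\tfrac35N\binom{5k-3}{k-1}\le M\le3N\Lambda(2k) , \qquad\text{that is,}\qquad \binom{5k-3}{k-1}\le5\Lambda(2k) \, .
\]
This fails for $4\le k\le7$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
k & 4 & 5 & 6 & 7\\ \hline
\binom{5k-3}{k-1} & 680 & 7315 & 80730 & 906192\\
5\Lambda(2k) & 525 & 1575 & 17325 & 225225
\end{array}
\]
For $k\ge8$, inequality \eqref{lcmbound} gives $5\Lambda(2k)<\frac5{16}\,8^k$.
At $k=8$ we have $\binom{37}{7}=10295472>\frac5{16}\,8^8$.
Passing from $k$ to $k+1$ multiplies the binomial coefficient by
\[
5\cdot\frac{5k+2}{4k+2}\cdot\frac{5k+1}{4k+1}\cdot\frac{5k-1}{4k}\cdot\frac{5k-2}{4k-1}>5\cdot1.2^4>8 \, ,
\]
so the inequality fails for all $k\ge8$ as well.
\end{proof}

\subsection{The range $b<a<2b$}

We now have $d<b$ and $n<m$.
Lemma~\ref{rotationlemma} gives $d(d-1)\ge\frac\pi4(3d+4)$, so $d\ge5$, $b\ge6$, and $n\ge2$.
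Case (D) of Corollary~\ref{typescor} cannot occur.

\begin{definition}
Let $L$ be the least common multiple of the odd prime powers that satisfy (C).
Let $K$ be the least common multiple of those that satisfy (B) or (C).
Finally, put
\[
U(m,n):=\prod_{j=1}^n\frac{2m+j}{n+j} \qquad\text{and}\qquad V(m,n):=\prod_{j=1}^n\frac{2m+j}{m-n+j} \, .
\]
\end{definition}

The next lemma accounts for the prime powers of type (A).
It uses the super Catalan numbers
\[
T(m,n):=\frac{(2m)!\,(2n)!}{m!\,n!\,(m+n)!} \, ,
\]
for which see \cite{gessel}.

\begin{lemma}\label{keylemma}
We have $U(m,n)<3K$ and $V(m,n)<6K$.
\end{lemma}

\begin{proof}
Let $D$ be the product that has one factor $p$ for each odd prime power $r=p^k$ satisfying (A).
By \eqref{Mlower}, Proposition~\ref{Mprop}(iii), and Corollary~\ref{typescor},
\begin{equation}\label{DK}
m\binom{2m+n}{m}\le M\le NDK<6mDK \, .
\end{equation}
By Legendre's formula, the exponents of $p$ in $T(m,n)$ and in $\binom{2m}{m+n}$ are the sums, over all $r=p^k$, of the nonnegative integers
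\[
\Bigl\lfloor\frac{2m}r\Bigr\rfloor+\Bigl\lfloor\frac{2n}r\Bigr\rfloor-\Bigl\lfloor\frac mr\Bigr\rfloor-\Bigl\lfloor\frac nr\Bigr\rfloor-\Bigl\lfloor\frac{m+n}r\Bigr\rfloor
\quad\text{and}\quad
\Bigl\lfloor\frac{2m}r\Bigr\rfloor-\Bigl\lfloor\frac{m+n}r\Bigr\rfloor-\Bigl\lfloor\frac{m-n}r\Bigr\rfloor ,
\]
respectively.
Suppose that $\fl{a/r}=\fl{b/r}=2j+1$.
Since $b\le2m\le2(m+n)\le a$, we have $\fl{2m/r}=2j+1$, while $\fl{m/r}$ and $\fl{(m\pm n)/r}$ are at most $j$.
So both displayed integers are positive, and $D$ divides both $T(m,n)$ and $\binom{2m}{m+n}$.

Further, $D$ is odd, whereas $T(m,n)$ is even: indeed $2^{m+n}$ divides $\frac{(2m)!\,(2n)!}{m!\,n!}$ but not $(m+n)!$.
Hence $D\le\frac12T(m,n)$.
The lemma now follows from \eqref{DK} and the identities
\[
\binom{2m+n}{m}=T(m,n)\,U(m,n)=\binom{2m}{m+n}V(m,n) \, . \qedhere
\]
\end{proof}

We record three properties of $U$.
It is increasing in $m$.
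It is log-concave in $n$, because $U(m,n+1)/U(m,n)=(2m+n+1)/(4n+2)$.
For $n\le m$ its smallest factor is the last one, so that
\begin{equation}\label{Ulower}
U(m,n)\ge\Bigl(\frac{2m+n}{2n}\Bigr)^n .
\end{equation}
These properties suffice when $n$ is small.
For larger $n$ we use the following consequence of Lemma~\ref{keylemma}.

\begin{lemma}\label{largenlemma}
\[
\max\Bigl(3,\ \frac{3(2m+n)}{5n}\Bigr)^n<8K \, .
\]
\end{lemma}

\begin{proof}
With $x:=n+\frac12$ we have
\[
\frac{U(2n+2,n+1)}{U(2n,n)}=\frac{3125}{1024}\cdot\frac{x^2-\frac1{100}}{x^2}\cdot\frac{x^2-\frac9{100}}{x^2-\frac1{16}} \, .
\]
This quotient increases with $n$ and equals $3$ at $n=1$.
Since $U(2,1)=\frac52$, it follows that $U(2n,n)\ge\frac56\,3^n$.

If $m\le2n$, then the maximum in the lemma is $3$.
Each factor of $V$ decreases in $m$, so $V(m,n)\ge V(2n,n)=U(2n,n)$.
If $m\ge2n$, then the maximum is the second entry, and
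\[
U(m,n)=U(2n,n)\prod_{j=1}^n\frac{2m+j}{4n+j}\ge U(2n,n)\Bigl(\frac{2m+n}{5n}\Bigr)^n .
\]
In both cases Lemma~\ref{keylemma} bounds the left-hand side of the claim by $\frac65\cdot6K<8K$.
\end{proof}

\begin{proposition}\label{smallbprop}
We have $b>240$.
\end{proposition}

\begin{proof}
Suppose that $b$ lies in one of the following ranges.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
b & L_0 & r_0 & m_0 & n_0 & U(m_0,n_0)\\ \hline
6\text{--}8 & 1 & 3 & 3 & 2 & 14/3\\
9\text{--}24 & 3 & 5 & 5 & 2 & 11\\
25\text{--}48 & 9\cdot5=45 & 7 & 13 & 3 & >182\\
49\text{--}120 & 27\cdot5\cdot7=945 & 11 & 25 & 4 & >4517\\
121\text{--}240 & 27\cdot25\cdot7\cdot11\cdot13=675675 & 17 & 61 & 7 & >10^7
\end{array}
\]
In each row, $L$ divides $L_0$, the number $r_0$ is the smallest odd prime power not dividing $L_0$, and $m\ge m_0$.
Lemma~\ref{rotationlemma} shows that $d$ is at least $5,5,8,10,15$ in the five rows, whence $n\ge n_0$.

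Suppose first that $d\le3r_0$, so that $K$ divides $L_0$.
The table gives $U(m,n_0)>3L_0$.
We also have $U(m,m)>3L_0$.
For $m=5$ this holds because $U(5,5)=143/12$, and for all other $m$ it follows from the bound $U(m,m)\ge(3/2)^m$ in \eqref{Ulower}.
By log-concavity $U(m,n)>3L_0\ge3K$, contrary to Lemma~\ref{keylemma}.

Suppose instead that $d>3r_0$.
Since $d<b$, we are not in the first row, so $d\ge16$ and $n\ge7$.
In the last four rows, the prime powers that divide $L_0$ and exceed $r_0$ are
\[
\text{none};\qquad 9;\qquad 27;\qquad 25\text{ and }27 .
\]
So $K$ exceeds the odd part of $\lcm(1,\ldots,\fl{d/3})$ by a factor of at most $1,3,3,15$, respectively.
The power of $2$ in this least common multiple is at least $4,4,8,16$, respectively.
Hence \eqref{lcmbound} gives
\[
K\le\lcm(1,\ldots,\fl{d/3})<2^{d/2}\le2^{n+1} .
\]
Now Lemma~\ref{largenlemma} yields $(3/2)^n<16$, which is false for $n\ge7$.
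\end{proof}

\begin{proof}[Proof of Theorem~\ref{sumthm}]
By Propositions~\ref{farprop} and~\ref{smallbprop}, a counterexample has $d<b$ and $m\ge121$.
The least common multiple of all prime powers $r=p^k$ with $pr\le b$ is $\exp(\psi(b)-\vartheta(b))$.
It is divisible by $64$, and its odd part is $L$.
Since $b\le2m$, Theorem~\ref{rsthm} gives
\begin{equation}\label{Lbound}
64L<\exp\bigl(2.02\sqrt m\,\bigr) .
\end{equation}
Lemma~\ref{rotationlemma} gives $(d-\frac12)^2>\frac\pi4(2b+2)\ge\pi m$, so
\[
n\ge\tfrac d2-1>\tfrac12\sqrt{\pi m}-\tfrac34>0.8\sqrt m \, .
\]

Suppose first that $n\le2\sqrt m$.
Then $d\le4\sqrt m+2\le3\sqrt{2m-1}\le3\sqrt b$.
So (B) implies (C), and $K=L$.
The function $x\log(m/x)$ increases for $0<x\le2\sqrt m$.
By \eqref{Ulower} and $\sqrt m\ge11$,
\[
\log U(m,n)\ge n\log\frac mn\ge0.8\sqrt m\,\log\bigl(1.25\sqrt m\,\bigr)>2.09\sqrt m \, .
\]
Together with \eqref{Lbound}, this contradicts Lemma~\ref{keylemma}.

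Suppose finally that $n>2\sqrt m$.
By \eqref{lcmbound} we have $K\le2^{n+1}L$.
So Lemma~\ref{largenlemma} and \eqref{Lbound} give
\begin{equation}\label{last}
n\,\log\max\Bigl(1.5,\ 0.3+0.6\,\frac mn\Bigr)<2.02\sqrt m \, .
\end{equation}
For $n\ge m/2$, the left-hand side is at least $\frac m2\log1.5>2.2\sqrt m$.
On the real interval $2\sqrt m\le n\le m/2$ it equals $n\log(0.3+0.6\,m/n)$, which is concave in $n$.
We have just bounded its value at the right endpoint, and its value at the left endpoint is at least $2\sqrt m\,\log3.6>2.5\sqrt m$.
Thus \eqref{last} is false, and there is no counterexample.
\end{proof}

\end{document}
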